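\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}

\title{Implicit Renewal Theory and Power Tails\\ of the Liouville Quantum Gravity Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We adapt the implicit renewal theory on trees of Jelenkovi\'c and Olvera-Cravioto to inequalities with dependent terms. We use it to find the exact upper tails of the $\gamma$-Liouville quantum gravity metric $D_h$ for every $\gamma\in(0,2)$. For a compact set $K$ of positive area whose boundary has zero area, we prove that
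$$P\Big(\sup_{x,y\in K}D_h(x,y)>t\Big)\sim c_\gamma\,E\big[\diam(\bS)^{\alpha}\big]\Big(\int_K\kappa(z)^{8/\gamma^2}dz\Big)\,t^{-\alpha},\qquad \alpha=\frac{4d_\gamma}{\gamma^2},$$
where $d_\gamma$ is the dimension of the metric, $\kappa$ is the conformal radius, $\bS$ is the unit area quantum sphere and $c_\gamma$ is explicit. Conditioned on this event, the rescaled surface converges to a quantum sphere biased by a power of its diameter. We also find the exact tail of the distance between two fixed points.
\end{abstract}

\noindent{\it Keywords:} Liouville quantum gravity; Gaussian free field; implicit renewal theory; weighted branching trees; quantum sphere; power laws

\noindent{\it Mathematics Subject Classification:} Primary 60D05; Secondary 60G60, 60H25, 60K05

\section{Introduction}

The subject of this paper is the upper tail of the random variable
\begin{equation}\label{eq:diam}
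\diam_h(K)=\sup_{x,y\in K}D_h(x,y),
\end{equation}
where $K$ is a compact planar set, $h$ is a Gaussian free field (GFF), and $D_h$ is the Liouville quantum gravity (LQG) metric with parameter $\gamma\in(0,2)$. This metric was constructed in \cite{DDDF,GM}, and its Hausdorff dimension is a constant $d_\gamma>2$, see \cite{GP}. For the LQG area measure $\mu_h$ the tail is well understood: Rhodes and Vargas \cite{RV} and Wong \cite{Wong} showed that $P(\mu_h(K)>t)$ is asymptotic to an explicit multiple of $t^{-4/\gamma^2}$. For the metric, Dub\'edat, Falconet, Gwynne, Pfeffer and Sun \cite{DFGPS} proved that \eqref{eq:diam} has finite moments of every order below $\alpha=4d_\gamma/\gamma^2$, which bounds its tail by $t^{-\alpha+o(1)}$. To our knowledge this is the best available estimate, and both the exact order of the tail and the existence of a limiting constant have remained open. The proofs for the area begin by sampling a point from $\mu_h$. That step gives no control over surfaces that have a large diameter but little area.

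We obtain this control from the method of Jelenkovi\'c and Olvera-Cravioto \cite{JO}, who carried Goldie's implicit renewal theory \cite{Goldie} over to trees. Their idea is to compare the tail of a variable $R$ with the sum of the tails of its weighted children $C_iR_i$, and to propagate the difference along the tree, on which the tilted weights form a renewal measure. In our problem, cutting a square into four gives
\begin{equation}\label{eq:introrec}
R\le \sum_{i=1}^4C_iR_i ,
\end{equation}
where $R$ is the diameter, the $C_i$ are lognormal, and the $R_i$ are dependent copies of $R$. Theorem~\ref{T.Renewal} of Section~\ref{S.Renewal} extracts from such an inequality a tail bound with no loss in the exponent. Goldie's theorem was earlier applied to the total mass of one-dimensional exactly scaling cascades by Barral and Jin \cite{BJ}, who also had to control the dependence between neighboring pieces.

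In Section~\ref{S.Diam} we observe that \eqref{eq:introrec} is also satisfied by the diameter divided by a power of the area. Raising this power step by step, we show in Lemma~\ref{L.Thin} that long thin surfaces are negligible on the scale $t^{-\alpha}$. The main result, Theorem~\ref{T.Main}, then gives the asymptotics of \eqref{eq:diam} and of the law of the whole metric measure space. Its constant involves the unit area quantum sphere of \cite{DMS}, which for $\gamma=\sqrt{8/3}$ is the Brownian map, see Corollary~\ref{C.Cond}. The appearance of this sphere when a GFF is conditioned to have a large \emph{area} is due to Duplantier, Miller and Sheffield \cite{DMS}; see also \cite{AHS}. We need a metric version of that fact, which we derive by following \cite{RV}. Related estimates linking distances and areas, for metric balls, can be found in \cite{AFS}.

Section~\ref{S.Two} treats the distance $D_h(z,w)$ between two fixed points, for which moment bounds were also given in \cite{DFGPS}. Here the tree reduces to a single branch, and Theorem~\ref{T.Two} gives an exact power tail with a larger exponent. Section~\ref{S.Other} discusses other functionals and the cases we do not cover. The more technical lemmas are proved in Section~\ref{S.Proofs}.

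\section{Model description}\label{S.Model}

Fix $\gamma\in(0,2)$ and put
$$\xi=\frac{\gamma}{d_\gamma},\qquad Q=\frac2\gamma+\frac\gamma2,\qquad m=Q-\gamma>0,\qquad \theta=\frac4{\gamma^2}>1,\qquad \alpha=\theta d_\gamma .$$
We write $B_r(z)$ for an open disc, $h_r(z)$ for the average of a field $h$ over $\partial B_r(z)$, and $|x|_+=\max(|x|,1)$. Standard facts on the GFF and on $\mu_h$ can be found in \cite{BP}.

We begin with the fields. Let $h^*$ be the whole-plane GFF with $h_1^*(0)=0$, whose covariance is $\log(|x|_+|y|_+/|x-y|)$. In our results $h$ is either $h^*$ on $\cO=\mathbb C$, or the zero-boundary GFF on a bounded domain $\cO$. Denote its covariance by $G$ and define
$$\log\kappa(z)=\lim_{y\to z}\big(G(z,y)+\log|z-y|\big),\qquad I(K)=\int_K\kappa(z)^{2\theta}\,dz .$$
Thus $\kappa(z)=|z|_+^2$ in the first case. In the second case $\kappa$ is the conformal radius when $\cO$ is simply connected. The field $h^{z,r}=h^*-h^*_r(z)$ has covariance $\log(r/|x-y|)$ in $B_r(z)$, and the next lemma compares it with $h$. We use freely that the supremum of a continuous Gaussian function over a compact set has all exponential moments.

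\begin{lem}\label{L.Compare}
Let $r\le1/e$ and $\overline{B_r(z)}\subset\cO$. There are continuous centered Gaussian functions $f_1$ and $f_2$ on $B_r(z)$, independent of $h$ and of $h^{z,r}$ respectively, such that $f_1(z)=0$, $\operatorname{Var}f_2(z)=\log(\kappa(z)/r)$, and $h+f_1\eqd h^{z,r}+f_2$ on $B_r(z)$.
\end{lem}

Next we recall the measure and the metric. The area measure is $\mu_h(dz)=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma h_\epsilon(z)}dz$. By \cite{GM}, there is a measurable map $h\mapsto D_h$, unique up to a deterministic factor which we fix, with the following properties whenever $h$ is a GFF plus a possibly random continuous function.
\begin{enumerate}
\item[(A1)] $D_h$ is a.s.\ a length metric that induces the Euclidean topology.
\item[(A2)] For $U$ open, the infimum $D_h(x,y;U)$ of the lengths of paths in $U$ from $x$ to $y$ is a.s.\ determined by $h|_U$.
\item[(A3)] A.s., for every continuous $f$, the length element of $D_{h+f}$ is $e^{\xi f}$ times that of $D_h$.
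\item[(A4)] For fixed $z$ and $r$, a.s.\ $D_h(z+rx,z+ry)=D_{h(z+r\cdot)+Q\log r}(x,y)$ for all $x,y$.
\end{enumerate}
Properties (A2) and (A3) define the metric of such a field on any domain. The measure $\mu_h$ satisfies the analogues of (A2)--(A4), with $e^{\gamma f}$ in place of $e^{\xi f}$, and the mass of a square has all negative moments. We use the following estimates from Theorems 1.8--1.10 of \cite{DFGPS}. Here $U$ is a domain and $K,K_1,K_2\subset U$ are compact connected sets with more than one point.
\begin{enumerate}
\item[(M1)] $\sup_{x,y\in K}D_{h^*}(x,y;U)$ has finite moments of all orders $p<\alpha$.
\item[(M2)] If $K_1\cap K_2=\emptyset$, then $D_{h^*}(K_1,K_2;U)$ has finite moments of all orders.
\item[(M3)] $D_{h^*}(0,\partial B_1(0))$ has finite moments of all orders $p<2Q/\xi$.
\end{enumerate}

Let $\mathbb M$ be the space of compact metric spaces carrying a finite measure, with the Gromov--Hausdorff--Prokhorov (GHP) topology \cite{ADH}. For $\cX=(X,D,\mu)\in\mathbb M$ and $\lambda>0$ put $\lambda\cX=(X,\lambda D,\lambda^{d_\gamma}\mu)$, and let $\mathbf o$ be the one-point space of mass zero. We write $\cX_K=(K,D_h,\mu_h)$. Adding a constant $c$ to $h$ turns $\cX_K$ into $e^{\xi c}\cX_K$.

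We now construct the quantum sphere. Let $h^\circ=h^*-h^*_{|\cdot|}(0)$ be the lateral part of $h^*$; its law is invariant under dilations. Let $(Y_s)_{s\ge0}$ and $(Y_{-s})_{s\geq 0}$ be independent Brownian motions with drift $-m$ conditioned to stay negative, independent of $h^\circ$. Define
$$\psi(y)=h^\circ(y)+Y_s+Qs,\qquad s=\log(1/|y|),\quad y\in\mathbb C\setminus\{0\}.$$

\begin{lem}\label{L.Sphere}
Almost surely, the $D_\psi$-diameters of $\{0<|y|\le r\}$ and of $\{|y|\ge1/r\}$ tend to zero as $r\to0$.
\end{lem}

Lemmas \ref{L.Compare} and \ref{L.Sphere} are proved in Section~\ref{SS.Model}. By the latter, the completion of $(\mathbb C\setminus\{0\},D_\psi,\mu_\psi)$ is compact. Call it $\cX_\psi$ and let $A_\psi$ be its mass. The number $\bar R=E[A_\psi^{\theta-1}]$ is finite; it is the unit volume reflection coefficient of \cite{KRV,RV}. The \emph{unit area quantum sphere} $\bS$ of \cite{DMS} is the random element of $\mathbb M$ with law
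\begin{equation}\label{eq:sphere}
E[F(\bS)]=\bar R^{-1}E\big[A_\psi^{\theta-1}F\big(A_\psi^{-1/d_\gamma}\cX_\psi\big)\big].
\end{equation}

Finally, we state the known tail of the area. By a \emph{block} we mean a connected finite union $K'\subset\cO$ of closed squares of some grid. Every compact subset of $\cO$ lies in a block. By \cite{RV} and \cite{Wong},
\begin{equation}\label{eq:area}
P\big(\mu_h(K')>t\big)\sim c_\gamma I(K')\,t^{-\theta},\qquad
c_\gamma=\Big(1-\frac1\theta\Big)\bar R=\frac{\pi^{\theta-1}}{\Gamma(\theta)}\left(\frac{\Gamma(\gamma^2/4)}{\Gamma(1-\gamma^2/4)}\right)^{\theta},
\end{equation}
where the value of $\bar R$ comes from \cite{KRV}. The theorem of \cite{Wong} requires $G(x,y)+\log|x-y|$ to be a difference of covariances of continuous fields, which holds near $K'$ for both of our fields.

\section{Implicit renewal bound on trees}\label{S.Renewal}

The following theorem is a one-sided form of the Implicit Renewal Theorem of \cite{JO}. It assumes no independence between different children. Instead, it asks that two of them are rarely large together.

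\begin{thm}\label{T.Renewal}
Let $N\ge2$ be an integer, and let $R,R_1,\dots,R_N\ge0$ and $C_1,\dots,C_N>0$ be random variables such that each $R_i$ is distributed as $R$ and is independent of $C_i$. Suppose that $\varphi(p)=\sum_iE[C_i^p]$ is finite for all $p>0$, and that $\varphi(a)=1$ and $\varphi<1$ on $(a_0,a)$ for some $1\le a_0<a$. Assume further that
\begin{enumerate}
\item[(a)] $R\le\sum_{i=1}^NC_iR_i$ a.s.;
\item[(b)] $E[R^p]<\infty$ for some $p>a_0$;
\item[(c)] there is $\delta>0$ such that, for every $p\in(a_0,a)$ with $E[R^p]<\infty$ and all $i\ne j$,
$$P(C_iR_i>t,\ C_jR_j>t)=O\big(t^{-(1+\delta)p}\big),\qquad t\to\infty.$$
\end{enumerate}
Then $\sup_{t>0}t^aP(R>t)<\infty$.
\end{thm}

{\sc Remarks:} (i) In \cite{JO} all moments of order less than $a$ are assumed to be finite. Here they follow from the single moment in (b), and this gain drives the induction in Lemma~\ref{L.Theta}. (ii) The iteration and the renewal measure in the proof are those of \cite{JO}.

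\begin{proof}
Let $p_*=\sup\{p\le a:E[R^p]<\infty\}$, so that $a_0<p_*\le a$. Put
$$M=\max_iC_iR_i,\qquad Z=\sum_iC_iR_i-M,\qquad g(t)=P(M\le t<M+Z).$$
The variable $M+Z$ has finite moments of all orders below $p_*$. Since $Z$ is at most $N-1$ times the second largest of the $C_iR_i$, condition (c) shows that $Z$ has finite moments of all orders below $(1+\delta)p_*$. Hence, by H\"older's inequality,
\begin{equation}\label{eq:gint}
\int_0^\infty g(t)t^{q-1}dt=\frac1qE\big[(M+Z)^q-M^q\big]\le E\big[(M+Z)^{q-1}Z\big]<\infty
\end{equation}
whenever $1<q<p_*+\delta/(1+\delta)$.

Let $\sigma(dy)=\sum_iP(\log C_i\in dy)$. By (a) and a union bound,
$$P(R>e^x)\le g(e^x)+P(M>e^x)\le g(e^x)+\int P(R>e^{x-y})\,\sigma(dy).$$
Iterating this inequality $n$ times gives
$$P(R>e^x)\le\sum_{k=0}^{n-1}\int g(e^{x-y})\,\sigma^{*k}(dy)+\int P(R>e^{x-y})\,\sigma^{*n}(dy).$$
Here $\sigma^{*k}$ is the intensity of the logarithms of the weights in generation $k$ of the weighted branching tree. For $p\in(a_0,p_*)$ the last term is at most $E[R^p]e^{-px}\varphi(p)^n$, which tends to zero. Set $r_q(x)=e^{qx}P(R>e^x)$, $g_q(x)=e^{qx}g(e^x)$ and $\eta_q(dy)=e^{qy}\sigma(dy)$. We have shown that
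\begin{equation}\label{eq:renewal}
r_q\le g_q*\nu_q,\qquad \nu_q=\sum_{k\ge0}\eta_q^{*k}.
\end{equation}

Suppose that $p_*<a$, and choose $q\in(p_*,a)$ for which \eqref{eq:gint} holds. Then $g_q$ is integrable and $\eta_q$ has mass $\varphi(q)<1$. By \eqref{eq:renewal}, $E[R^q]=q\int r_q<\infty$, a contradiction. Therefore $p_*=a$ and $g_a$ is integrable.

The measure $\eta_a$ is a probability measure with mean $\varphi'(a)$, which is positive by convexity. Thus $\nu_a$ is the renewal measure of a transient random walk, and $u=\sup_x\nu_a([x-1,x])<\infty$. Since $P(R>t)$ is nonincreasing,
$$r_a(x)\le e^a\int_{x-1}^xr_a(y)\,dy\le e^au\int g_a\qquad\text{for all }x. \qedhere$$
\end{proof}

\section{The diameter: $R\le\sum_{i=1}^4C_iR_i$}\label{S.Diam}

For a closed square $S$ with center $z_S$ and side $\ell$, let $B_S=B_\ell(z_S)$. Then $S\subset B_S$, and $B_{S'}\subset B_S$ for every dyadic subsquare $S'$ of $S$. For $0<b\le1$ define
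\begin{equation}\label{eq:Theta}
\Theta_b(S;h)=\mu_h(S)^{-(1-b)/d_\gamma}\sup_{x,y\in S}D_h(x,y;B_S).
\end{equation}
For $b=1$ this is a diameter, while smaller values of $b$ give more weight to thin surfaces. By (A2) it depends only on $h|_{B_S}$. By (A3), for a constant $c$ and a continuous $f$ with $\|f\|=\sup_{B_S}|f|$,
\begin{equation}\label{eq:Lip}
e^{b\xi c-2\xi\|f\|}\,\Theta_b(S;h)\le\Theta_b(S;h+c+f)\le e^{b\xi c+2\xi\|f\|}\,\Theta_b(S;h).
\end{equation}

Let $S_0=[-\frac12,\frac12]^2$ and $R=\Theta_b(S_0;h^*)$. If $B_S\subset B_1(0)$, then (A3) and (A4) give
\begin{equation}\label{eq:scaling}
\Theta_b(S;h^*)=\ell^{\,b\xi Q}e^{b\xi h^*_\ell(z_S)}\cdot\Theta_b\big(S_0;\,h^*(z_S+\ell\,\cdot)-h_\ell^*(z_S)\big).
\end{equation}
The second factor is distributed as $R$. It is independent of the first, because the covariance of $h^*(x)$ with $h^*_\ell(z_S)$ equals the constant $\log(1/\ell)$ on $\overline{B_S}$.

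For the four quadrants $S_1,\dots,S_4$ of $S_0$, write \eqref{eq:scaling} as $\Theta_b(S_i;h^*)=C_iR_i$. The quadrants share a point, and each has smaller area than $S_0$. The triangle inequality therefore gives
\begin{equation}\label{eq:rec}
R\le\sum_{i=1}^4C_iR_i,\qquad\text{with}\quad \varphi(p)=4\cdot2^{-b\xi Qp+(b\xi p)^2/2}=2^{(b\xi p-\gamma)(b\xi p-4/\gamma)/2}.
\end{equation}
The roots of $\varphi=1$ are $a_0=d_\gamma/b$ and $a=\alpha/b$, and $\varphi<1$ between them.

\subsection{Tail bounds for $\Theta_b$}

We first record condition (c) of Theorem~\ref{T.Renewal}. The proof is in Section~\ref{SS.Decouple}.

\begin{lem}\label{L.Decouple}
For each $b\in(0,1]$ there is $\delta>0$ with the following property. If $d_\gamma/b<p<\alpha/b$ and $E[R^p]<\infty$, then $P(C_iR_i>t,\ C_jR_j>t)=O(t^{-(1+\delta)p})$ for $i\neq j$.
\end{lem}

\begin{lem}\label{L.Theta}
For every $b\in(0,1]$ we have $\sup_{t>0}t^{\alpha/b}P(\Theta_b(S_0;h^*)>t)<\infty$.
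\end{lem}

\begin{proof}
By \eqref{eq:rec}, Lemma~\ref{L.Decouple} and Theorem~\ref{T.Renewal}, it suffices to find one finite moment of order greater than $d_\gamma/b$. For $b=1$ this is given by (M1). Suppose that the lemma holds for $b$, and let $b/\theta<b'<b$. Then
$$\Theta_{b'}(S_0;h^*)=\Theta_b(S_0;h^*)\,\mu_{h^*}(S_0)^{-(b-b')/d_\gamma}.$$
The last factor has all positive moments, so the product has finite moments of all orders below $\alpha/b$. Since $\alpha/b>d_\gamma/b'$, the lemma holds for $b'$. As $\theta>1$, every value in $(0,1]$ is reached in finitely many steps.
\end{proof}

The next lemma is the estimate on thin surfaces announced in the introduction.

\begin{lem}\label{L.Thin}
For every block $K'$ and every $k\ge0$ there is $C<\infty$ such that, for all $t,\epsilon>0$,
$$P\big(\diam_h(K')>t,\ \mu_h(K')\le(\epsilon t)^{d_\gamma}\big)\le C\epsilon^kt^{-\alpha}.$$
\end{lem}

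\begin{proof}
Choose $b$ with $\alpha(1-b)/b=k$. Subdivide $K'$ into $J$ squares of side $\ell$, so small that Lemma~\ref{L.Compare} applies at the center $z$ of each of them with $r=2\ell$. Let $S$ be one of these squares.

Call a variable $U\geq 0$ \emph{good} if $\sup_tt^{\alpha/b}P(U>t)<\infty$. If $V>0$ is independent of $U$ and has all positive moments, then conditioning on $V$ shows that $U$ is good if and only if $UV$ is good. As in \eqref{eq:scaling}, $\Theta_b(S;h^{z,r})$ is a lognormal variable times an independent copy of $\Theta_b(S_0;h^*)$, so it is good by Lemma~\ref{L.Theta}. By \eqref{eq:Lip}, the property passes from $h^{z,r}$ to $h^{z,r}+f_2\eqd h+f_1$, and from there to $h$. Hence $\Theta_b(S;h)$ is good.

Since $K'$ is connected, $\diam_h(K')\le\sum_S\Theta_1(S;h)$. On the event in the lemma, one of the squares therefore satisfies $\Theta_b(S;h)>J^{-1}t^b\epsilon^{b-1}$. This has probability at most $C(t^b\epsilon^{b-1})^{-\alpha/b}=C\epsilon^kt^{-\alpha}$.
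\end{proof}

\subsection{Main result}

\begin{thm}\label{T.Main}
Let $\gamma\in(0,2)$, and let $K\subset\cO$ be a compact set of positive Lebesgue measure whose boundary has Lebesgue measure zero. Then $\diam(\bS)$ has finite moments of all positive orders, and
$$P(\diam_h(K)>t)\sim H\,I(K)\,t^{-\alpha},\qquad t\to\infty,$$
where $0<H<\infty$ is given by $H=c_\gamma E[\diam(\bS)^\alpha]$. More generally, if $F:\mathbb M\to\mathbb R$ is bounded, continuous, and zero on a neighborhood of $\mathbf o$, then
\begin{equation}\label{eq:main}
\lim_{t\to\infty}t^\alpha E\big[F(t^{-1}\cX_K)\big]=c_\gamma I(K)\int_0^\infty E[F(\lambda\bS)]\,\alpha\lambda^{-\alpha-1}d\lambda .
\end{equation}
\end{thm}

{\sc Remarks:} (i) In particular $E[\diam_h(K)^\alpha]=\infty$, so the range in (M1) cannot be enlarged. (ii) Although the diameter is not additive in $K$, its tail constant is. The reason is that the large distance is created in a microscopic disc, which carries a nearly complete sphere attached by a thin neck. (iii) Both sides of the asymptotic relation change in the same way when $D_h$ is multiplied by a constant, so the normalization of the metric plays no role.

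The proof uses one more lemma, which describes surfaces of large area. It is proved in Section~\ref{SS.Area}.

\begin{lem}\label{L.Area}
Let $K$ be as in Theorem~\ref{T.Main}, let $K'\supset K$ be a block, and put $\Lambda=\mu_h(K')^{1/d_\gamma}$. For every bounded continuous $F:\mathbb M\to\mathbb R$,
$$\lim_{t\to\infty}t^\alpha E\big[F(t^{-1}\cX_K);\,\Lambda>t\big]=c_\gamma I(K)\int_1^\infty E[F(\lambda\bS)]\,\alpha\lambda^{-\alpha-1}d\lambda+c_\gamma I(K'\setminus K)F(\mathbf o).$$
\end{lem}

\begin{proof}[Proof of Theorem \ref{T.Main}]
Fix a block $K'\supset K$ and $y>0$. The spaces with diameter greater than $y$ and mass less than $2^{d_\gamma}$ form an open subset of $\mathbb M$. Apply Lemma~\ref{L.Area} with $K'$ in place of $K$, followed by the portmanteau theorem and Lemma~\ref{L.Thin}. This gives
$$c_\gamma I(K')(1-2^{-\alpha})P(\diam(\bS)>y)\le\liminf_{t\to\infty}t^\alpha P\big(\diam_h(K')>yt,\ \Lambda\le2t\big)\le C(2/y)^ky^{-\alpha}.$$
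Since $k$ is arbitrary, $\diam(\bS)$ has all positive moments. Define the measure $\nu$ on $\mathbb M$ by
$$\nu(\cdot)=\int_0^\infty P(\lambda\bS\in\cdot)\,\alpha\lambda^{-\alpha-1}d\lambda.$$
For every $y>0$ it satisfies
\begin{equation}\label{eq:nu}
\nu(\diam>y)=y^{-\alpha}E[\diam(\bS)^\alpha],\qquad \nu(\text{mass}>y^{d_\gamma})=y^{-\alpha}.
\end{equation}

Now let $F$ be as in the theorem, with $|F|\le1$. Choose $y>0$ so that $F$ vanishes on all spaces with diameter at most $y$ and mass at most $y^{d_\gamma}$, and let $\epsilon<y$. Lemma~\ref{L.Area}, applied at level $\epsilon t$ to the function $\cX\mapsto F(\epsilon\cX)$, gives
$$t^\alpha E\big[F(t^{-1}\cX_K);\,\Lambda>\epsilon t\big]\to c_\gamma I(K)\int_\epsilon^\infty E[F(\lambda\bS)]\,\alpha\lambda^{-\alpha-1}d\lambda.$$
If $\Lambda\le\epsilon t$ and $F(t^{-1}\cX_K)\ne0$, then $\diam_h(K')>yt$. By Lemma~\ref{L.Thin} with $k=1$,
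$$t^\alpha E\big[|F(t^{-1}\cX_K)|;\,\Lambda\le\epsilon t\big]\le C\epsilon y^{-\alpha-1}.$$
The function $F$ is $\nu$-integrable by \eqref{eq:nu}, so letting $\epsilon\to0$ proves \eqref{eq:main}. Finally, we approximate the indicator of $\{\diam>1\}$ from above and below by continuous functions of the diameter. Together with \eqref{eq:nu}, this gives the tail of $\diam_h(K)$.
\end{proof}

The theorem also identifies the shape of a surface of large diameter.

\begin{cor}\label{C.Cond}
Conditionally on $\diam_h(K)>t$, the pair $\big(t^{-1}\diam_h(K),\ \mu_h(K)^{-1/d_\gamma}\cX_K\big)$ converges in distribution as $t\to\infty$. The limit has independent components. The first is Pareto with index $\alpha$, and the second has the law of $\bS$ biased by $\diam(\bS)^\alpha$.

For $\gamma=\sqrt{8/3}$, normalize $D_h$ so that $\bS$ is the Brownian map $\mathbf m$. Then
$$P(\diam_h(K)>t)\sim2\left(\frac{\Gamma(2/3)}{\Gamma(1/3)}\right)^{3/2}E\big[\diam(\mathbf m)^6\big]\Big(\int_K\kappa(z)^3dz\Big)\,t^{-6}.$$
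\end{cor}

\begin{proof}
By \eqref{eq:main} and \eqref{eq:nu}, the conditional law of $t^{-1}\cX_K$ converges to $\nu(\cdot\mid\diam>1)$. Rescaling to unit mass is continuous $\nu$-almost everywhere, and the substitution $\lambda'=\lambda\diam(\bS)$ identifies the limit. For $\gamma=\sqrt{8/3}$ the sphere is a multiple of the Brownian map by \cite{MS,GM}, and $d_\gamma=4$, $\theta=3/2$.
\end{proof}

\section{The two-point distance: $CR_1\le R\le CR_1+Z$}\label{S.Two}

A path between two fixed points can go around a microscopic sphere unless the sphere contains one of the endpoints. The tail of $D_h(z,w)$ is therefore governed by a single branch at each endpoint. Put $\beta=2Q/\xi=\alpha+d_\gamma$.

\begin{thm}\label{T.Two}
For distinct $z,w\in\cO$,
$$P(D_h(z,w)>t)\sim H_0\big(\kappa(z)^{2Q^2}+\kappa(w)^{2Q^2}\big)\,t^{-\beta},\qquad t\to\infty,$$
where $0<H_0<\infty$ is given by
$$H_0=\frac1{2Q^2}E\Big[D_{h^*}(0,\partial B_1(0))^\beta-D_{h^*}(0,\partial B_{1/e}(0))^\beta\Big].$$
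\end{thm}

We use Goldie's theorem \cite{Goldie}, which is the case $N=1$ of the theorem in \cite{JO}. Let $C$ be a nondegenerate lognormal variable with $E[C^\beta]=1$, and let $R\ge0$ be independent of $C$ with finite moments of all orders below $\beta$. Then
\begin{equation}\label{eq:Goldie}
\lim_{t\to\infty}t^\beta P(R>t)=\frac1{E[C^\beta\log C]}\int_0^\infty\big(P(R>v)-P(CR>v)\big)v^{\beta-1}dv,
\end{equation}
provided that the integral converges absolutely.

\begin{proof}[Proof of Theorem \ref{T.Two}]
Call a variable \emph{light} if it has all positive moments. Adding a light variable to $U$ changes neither the upper nor the lower limit of $t^\beta P(U>t)$. Every field in this proof differs from a copy of $h^*$ by a continuous Gaussian function. By (M2), (A3) and H\"older's inequality, its set-to-set distances within relatively compact domains are light. So is the infimum of the lengths of circuits around an annulus, because such a circuit can be built from crossings of finitely many rectangles.

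Let $T_\epsilon(z;h)=D_h(z,\partial B_\epsilon(z))$. For $\epsilon'<\epsilon$ we have
\begin{equation}\label{eq:light}
T_{\epsilon'}(z;h)\le T_\epsilon(z;h)\le T_{\epsilon'}(z;h)+Z
\end{equation}
with $Z$ light. Indeed, a circuit around $B_{\epsilon'}(z)\setminus B_{\epsilon'/2}(z)$ meets every path from $z$ to $\partial B_{\epsilon'}(z)$ and every path from $\partial B_{\epsilon'/2}(z)$ to $\partial B_\epsilon(z)$. Hence the upper and lower limits $\overline c(h)$ and $\underline c(h)$ of $t^\beta P(T_\epsilon(z;h)>t)$ do not depend on $\epsilon$. We write $c(h)$ when they agree.

First take $R=T_1(0;h^*)$. As in \eqref{eq:scaling}, $T_{1/e}(0;h^*)=CR_1$, where $C=e^{\xi(h^*_{1/e}(0)-Q)}$ and $R_1$ is a copy of $R$ independent of $C$. We have $E[C^\beta]=1$ and $E[C^\beta\log C]=\xi Q$. By \eqref{eq:light} the integrand in \eqref{eq:Goldie} is nonnegative, and its integral is
$$\beta^{-1}E\big[R^\beta-(CR_1)^\beta\big]\le E[R^{\beta-1}Z].$$
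This is finite by (M3) and H\"older's inequality, and positive since $R>CR_1$ a.s. Thus $t^\beta P(R>t)\to H_0\in(0,\infty)$. By (A4), $c(h^{z,r})=H_0r^{2Q^2}$.

Next we change the field. Let $f$ be a continuous Gaussian function independent of a field $\phi$, and let $f^+_\epsilon$ and $f_\epsilon^-$ be its supremum and infimum on $B_\epsilon(z)$. Then
$$e^{\xi f_\epsilon^-}T_\epsilon(z;\phi)\le T_\epsilon(z;\phi+f)\le e^{\xi f_\epsilon^+}T_\epsilon(z;\phi).$$
Take $\phi=h^{z,r}$ and $f=f_2$ from Lemma~\ref{L.Compare}. Conditioning on $f$, using dominated convergence and letting $\epsilon\to0$, we get
$$c(h+f_1)=c(h^{z,r}+f_2)=H_0r^{2Q^2}E\big[e^{2Qf_2(z)}\big]=H_0\kappa(z)^{2Q^2}.$$
Now take $\phi=h$ and $f=f_1$. For $\eta>0$ the same inequalities give
$$e^{-2Q\eta}P(f^-_\epsilon\ge-\eta)\,\overline c(h)\le c(h+f_1)\le e^{2Q\eta}\underline c(h)+\overline c(h)E\big[e^{2Qf_\epsilon^+};f_\epsilon^+>\eta\big].$$
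The left inequality shows that $\overline c(h)<\infty$, which justifies the use of Fatou's lemma in the right one. Since $f_1(z)=0$, letting $\epsilon\to0$ and then $\eta\to0$ yields $c(h)=H_0\kappa(z)^{2Q^2}$.

Finally, fix a small $\epsilon$ and put $U=T_\epsilon(z;h)$ and $V=T_\epsilon(w;h)$. Two circuits as above and a path joining $\partial B_{\epsilon/2}(z)$ to $\partial B_{\epsilon/2}(w)$ show that $D_h(z,w)-U-V$ is nonnegative and light.

We claim that $E[U^pV^p]<\infty$ for all $p<\beta$. By H\"older's inequality it suffices to check this for the field $h^{z,r}$ with $r$ large. In $B_{2\epsilon}(z)$ and $B_{2\epsilon}(w)$ that field is the sum of two zero-boundary fields and a harmonic function, all independent. The two zero-boundary distances have finite $p$th moments by (M3), and the claim follows from (A3). Taking $p>\beta/2$ gives $P(\min(U,V)>\eta t)=o(t^{-\beta})$ for every $\eta>0$. The tail of $U+V$ is therefore asymptotic to the sum of the tails of $U$ and $V$.
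\end{proof}

\section{Other functionals and concluding remarks}\label{S.Other}

Formula \eqref{eq:main} is not limited to the diameter. If $\Psi:\mathbb M\to[0,\infty)$ is continuous and $\Psi(\lambda\cX)=\lambda\Psi(\cX)$, the last step of the proof of Theorem~\ref{T.Main} gives
$$\lim_{t\to\infty}t^\alpha P(\Psi(\cX_K)>t)=c_\gamma E[\Psi(\bS)^\alpha]\,I(K).$$
Examples are the smallest radius with which $n$ balls cover the space, and $\big(\iint D\,d\mu\,d\mu\big)^{1/(2d_\gamma+1)}$.

We do not evaluate $E[\diam(\bS)^\alpha]$, and we do not treat sets that touch a free boundary. The critical case $\gamma=2$ is also left open. There the two roots in \eqref{eq:rec} merge and the random walk in Theorem~\ref{T.Renewal} has zero drift.

\section{Proofs}\label{S.Proofs}

\subsection{The fields and the sphere}\label{SS.Model}

\begin{proof}[Proof of Lemma \ref{L.Compare}]
Suppose first that $h$ is a zero-boundary field. By the Markov property we can write $h=h'+f_2$ and $h^{z,r}=h'+f_1$ in $B_r(z)$, where $h'$ is a zero-boundary GFF on the disc, $f_1$ and $f_2$ are harmonic, and the three are independent. Then $h+f_1=h^{z,r}+f_2$, $f_1(z)=0$, and $f_2(z)=h_r(z)$ has the stated variance.

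If $h=h^*$, put $a(x)=\log|x|_+-\log|z|_+$, so that $G(x,y)=\log(\kappa(z)/|x-y|)+a(x)+a(y)$. With independent standard normal variables $N_1,N_2,N_3$, take
$$f_1=aN_1,\qquad f_2=(1+a)N_2+\big(\log(\kappa(z)/r)-1\big)^{1/2}N_3.$$
The covariances of $h+f_1$ and $h^{z,r}+f_2$ then agree on $B_r(z)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L.Sphere}]
For $j\in\mathbb Z$, let $\Delta_j$ be the diameter of $\{e^{-j-1}\le|y|\le e^{-j}\}$ for the field $h^\circ+Q\log(1/|\cdot|)$, using only paths in $\{e^{-j-2}<|y|<e^{-j+1}\}$. By (A4) and the dilation invariance of $h^\circ$, the $\Delta_j$ are identically distributed. They have finite mean by (M1), (A3) and H\"older's inequality. By the Borel--Cantelli lemma, $\Delta_j\le|j|$ for all large $|j|$. Since $Y_s/|s|\to-m$ as $|s|\to\infty$,
$$\sum_{j\in\mathbb Z}\Delta_j\exp\Big(\xi\max_{j-1\le s\le j+2}Y_s\Big)<\infty\quad\text{a.s.}$$
The two diameters in the lemma are bounded by the two tails of this series.
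\end{proof}

\subsection{Two large quadrants}\label{SS.Decouple}

\begin{proof}[Proof of Lemma \ref{L.Decouple}]
Write $\Theta(S)=\Theta_b(S;h^*)$. Constants $C$ may depend on $p$ and $b$, but not on $n$ or $t$. For $n\ge3$, divide $S_0$ into $4^n$ squares of side $\ell=2^{-n}$. Call such a square \emph{marginal} if its center is within $2\ell$ of a coordinate axis, and \emph{inner} otherwise. There are at most $8\cdot2^n$ marginal squares.

The inner squares of a quadrant $S_i$ form a connected set. Every point of $S_i$ is joined to this set through at most two marginal squares of $S_i$, where squares sharing a corner count as adjacent. Since every subsquare has smaller area than $S_i$, it follows that
\begin{equation}\label{eq:chain}
\Theta(S_i)\le4\max_{S\text{ marginal}}\Theta(S)+\sum_{S\subset S_i\text{ inner}}\Theta(S).
\end{equation}
By \eqref{eq:scaling}, each square of side $\ell$ has $E[\Theta(S)^p]=4^{-n}\varphi(p)^nE[R^p]\le4^{-n}E[R^p]$. Hence
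\begin{equation}\label{eq:marginal}
P\Big(\max_{S\text{ marginal}}\Theta(S)>t/8\Big)\le C2^{-n}t^{-p}.
\end{equation}

Let $S'\subset S_i$ and $S''\subset S_j$ be inner squares with centers $z'$ and $z''$. The discs $B_{2\ell}(z')$ and $B_{2\ell}(z'')$ are disjoint and lie in $B_1(0)$. By the Markov property, $h^*=h'+h''+\mathfrak h$, where $h'$ and $h''$ are zero-boundary fields on the two discs, $\mathfrak h$ is harmonic in them, and the three are independent. The variable $\mathfrak h(z')$ is centered normal with variance $\log(1/(2\ell))$. The oscillation $\Omega'=\sup_{B_{S'}}|\mathfrak h-\mathfrak h(z')|$ has all exponential moments, and its law depends neither on $n$ nor on the square. By \eqref{eq:Lip},
$$e^{b\xi\mathfrak h(z')-2\xi\Omega'}\,\Theta_b(S';h')\le\Theta(S')\le e^{b\xi\mathfrak h(z')+2\xi\Omega'}\,\Theta_b(S';h').$$
The same statements hold for $S''$.

By (A4), the law of $\ell^{-b\xi Q}\Theta_b(S';h')$ also depends neither on $n$ nor on the square. Its $p$th moment is finite, by the left inequality and independence. The right inequality, independence and H\"older's inequality now give
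$$E\big[\Theta(S')^p\Theta(S'')^p\big]\le C\Big(E\big[e^{4b\xi p\,\mathfrak h(z')}\big]\,E\big[e^{8\xi p\,\Omega'}\big]\Big)^{1/2}\le C\ell^{-4(b\xi p)^2}\le C2^{16\theta n},$$
where we used $b\xi p<4/\gamma$.

Suppose that $\Theta(S_i)$ and $\Theta(S_j)$ both exceed $t$ and that the event in \eqref{eq:marginal} fails. By \eqref{eq:chain}, one of at most $16^n$ pairs $(S',S'')$ then has both values above $4^{-n}t/2$. Markov's inequality gives
$$P\big(\Theta(S_i)>t,\ \Theta(S_j)>t\big)\le C2^{-n}t^{-p}+C2^{Ln}t^{-2p},\qquad L=4+4\alpha/b+16\theta.$$
For large $t$ choose $n$ with $2^n\le t^{p/(L+1)}<2^{n+1}$. The lemma follows with $\delta=1/(L+1)$, which does not depend on $p$.
\end{proof}

\subsection{Surfaces of large area}\label{SS.Area}

We follow the rooting and path decomposition used in \cite{RV}, and keep track of the metric. For $y>0$ let $L_y=\sup\{s\ge0:Y_{-s}=-y\}$, and put $L_y=0$ for $y\le0$. Williams' theorem \cite{Williams} states that if $\mathbf e$ is exponential with rate $2m$ and independent of $Y$, then
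\begin{equation}\label{eq:Williams}
(\mathbf e+Y_{s-L_{\mathbf e}})_{s\ge0}\ \text{ is a Brownian motion with drift }-m.
\end{equation}

\begin{proof}[Proof of Lemma \ref{L.Area}]
We may assume that $0\le F\le1$. It suffices to show that the lower limit of the left side is at least the right side. Indeed, this can be applied to both $F$ and $1-F$, and by \eqref{eq:area} the sum of the two left sides converges to the sum of the two right sides.

\smallskip\noindent\emph{Step 1: rooting.}
Let $W(\lambda)=\lambda^{-d_\gamma}1(\lambda>1)$, and let $E_z$ denote expectation with $h$ replaced by $\tilde h=h+\gamma G(z,\cdot)$. Insert the factor $1=\Lambda^{-d_\gamma}\int_{K'}\mu_h(dz)$. Girsanov's theorem for $\mu_h$ gives
\begin{equation}\label{eq:root}
t^\alpha E\big[F(t^{-1}\cX_K);\Lambda>t\big]=\int_{K'}\kappa(z)^{\gamma^2/2}J_t(z)\,dz,\qquad J_t(z)=t^{\alpha-d_\gamma}E_z\big[F(t^{-1}\cX_K)W(\Lambda/t)\big].
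\end{equation}
After integration over $z$, the law of $\tilde h$ is absolutely continuous with respect to that of $h$. So for almost every $z$ the metric $D_{\tilde h}$ satisfies (A1), and its lengths away from $z$ are given by (A2) and (A3). By the series bound in the proof of Lemma~\ref{L.Sphere}, applied to the representation in Step 2, a path through $z$ can be diverted around $z$ at arbitrarily small cost. We may therefore compute all distances below along paths that avoid $z$, and then complete.

We can also discard a null set of $z$ and assume that $z$ lies in the interior of $K'$, not on $\partial K$, and not on the unit circle.

\smallskip\noindent\emph{Step 2: decomposition at the maximum.}
Write $B_r=B_r(z)$, and regard $s=\log(1/|y-z|)$ as a function of the point $y$. Choose $r$ so that $\overline{B_{2r}}$ lies in $\cO$ and misses the unit circle, and put $s_0=\log(1/r)$. Write $h=h'+\mathfrak h$, where $h'$ is a zero-boundary field on $B_{2r}$ and $\mathfrak h$ is independent of it and harmonic there. Take $\mathfrak h'$ independent of $h$ such that $h'+\mathfrak h'\eqd h^{z,2r}$, and now let $h^\circ$ denote the lateral part of $h'+\mathfrak h'$ about $z$. Define
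$$X_s=\tilde h_{e^{-s}}(z)-Qs\quad(s\ge s_0),\qquad \hat h=\tilde h-X_{\max(s,s_0)}.$$
On $B_r$ we have $\hat h=h^\circ+Qs+g$, where $g$ is a random harmonic function with $g(z)=0$.

The radial and lateral parts of $h'$ are independent. Hence $X_{s_0}$ is independent of $h^\circ$, and $X_{s_0+\cdot}-X_{s_0}$ is a Brownian motion with drift $-m$, independent of $(\hat h,h^\circ,X_{s_0})$. The variable $X_{s_0}$ is normal with variance $v=s_0+\log\kappa(z)$ and mean $\gamma v-Qs_0$. Since $m+\gamma=Q$,
\begin{equation}\label{eq:tilt}
E\big[e^{2mX_{s_0}}\big]=\kappa(z)^{2mQ}=\kappa(z)^{2\theta-\gamma^2/2}.
\end{equation}

Take $Y$ independent of everything else. For $x\in\mathbb R$ put $\tau_x=s_0+L_{x-X_{s_0}}$ and
$$h^x=\hat h+Y_{\max(s,s_0)-\tau_x},\qquad \psi^x=h^\circ+Qs+Y_{s-\tau_x}.$$
Then $h^x=\psi^x+g$ on $B_r$. Let $\cX^x=(K,D_{h^x},\mu_{h^x})$ and $\Lambda^x=\mu_{h^x}(K')^{1/d_\gamma}$. By \eqref{eq:Williams}, the field $x+h^x$ has the law of $\tilde h$ when $x=X_{s_0}+\mathbf e$. We integrate over $\mathbf e$ and substitute $e^{\xi x}=tu$. Since $2m/\xi=\alpha-d_\gamma$, this gives
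\begin{equation}\label{eq:J}
J_t(z)=(\alpha-d_\gamma)\int_0^\infty E\big[e^{2mX_{s_0}}1(X_{s_0}<x)\,F(u\cX^x)\,W(u\Lambda^x)\big]\,u^{d_\gamma-\alpha-1}du,
\end{equation}
where $x=\xi^{-1}\log(tu)$.

\smallskip\noindent\emph{Step 3: the limit as $x\to\infty$.}
Condition on $(Y,X_{s_0})$, which determines $\tau_x$ and is independent of $h^\circ$. By (A4) and dilation invariance, the change of coordinates $y\mapsto e^{\tau_x}(y-z)$ turns $\psi^x$ into a copy of $\psi$ that is independent of $X_{s_0}$. In particular, the space $\cX_{\psi^x}$ has the law of $\cX_\psi$ for every $x$.

Fix $\epsilon<r$ so small that $\overline{B_\epsilon}$ lies in $K'$ and is either contained in $K$ or disjoint from $K$. Below, $o(1)$ denotes a variable that tends to zero in probability as $x\to\infty$. Since $\tau_x\to\infty$ a.s., Lemma~\ref{L.Sphere} and the finiteness of $A_\psi$ show that the complement of $B_\epsilon$ has diameter and mass $o(1)$ in $\cX_{\psi^x}$.

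On the domain $\cO\setminus\overline{B_{\epsilon/2}}$ we have $h^x-\hat h\le\sup_{s\le\log(2/\epsilon)}Y_{s-\tau_x}$, and this bound tends to $-\infty$ a.s. For the fixed field $\hat h$, the compact subset $K'\setminus B_\epsilon$ of that domain has finite internal diameter and finite mass. Hence its diameter and mass for $h^x$ are $o(1)$.

Put $\eta=\sup_{B_\epsilon}|g|$. On $\overline{B_\epsilon}$ the measures of $h^x$ and $\psi^x$ agree up to a factor $e^{\pm\gamma\eta}$, and their length elements up to a factor $e^{\pm\xi\eta}$. If a path between two points of $\overline{B_\epsilon}$ leaves this disc, we can replace the part between its first and last visits to $\partial B_\epsilon$ at cost $o(1)$, in either metric. Uniformly on $\overline{B_\epsilon}\times\overline{B_\epsilon}$, we thus have
$$D_{h^x}\le e^{\xi\eta}D_{\psi^x}+o(1),\qquad D_{\psi^x}\le e^{\xi\eta}D_{h^x}+o(1).$$
The variable $\eta$ does not depend on $x$ and tends to zero a.s.\ as $\epsilon\to0$, while the law of $\cX_{\psi^x}$ is fixed. It follows that $(\Lambda^x)^{d_\gamma}-A_{\psi^x}=o(1)$. Moreover, if $z\in K$, the GHP distance between $\cX^x$ and $\cX_{\psi^x}$ is $o(1)$. If $z\notin K$, then $K\subset K'\setminus B_\epsilon$ and $\cX^x\to\mathbf o$ in probability. Therefore
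$$(X_{s_0},\cX^x,\Lambda^x)\Rightarrow\big(X_{s_0},\mathcal Z,A_\psi^{1/d_\gamma}\big),$$
where $\psi$ is independent of $X_{s_0}$, and $\mathcal Z$ equals $\cX_\psi$ if $z\in K$ and $\mathbf o$ otherwise.

\smallskip\noindent\emph{Step 4: conclusion.}
The function $W$ is nonnegative and lower semicontinuous, and the indicator in \eqref{eq:J} increases to one. By Step 3, \eqref{eq:tilt} and Fatou's lemma,
$$\liminf_{t\to\infty}\kappa(z)^{\gamma^2/2}J_t(z)\ge(\alpha-d_\gamma)\kappa(z)^{2\theta}\int_0^\infty E\big[F(u\mathcal Z)\,W\big(uA_\psi^{1/d_\gamma}\big)\big]\,u^{d_\gamma-\alpha-1}du.$$
The substitution $\lambda=uA_\psi^{1/d_\gamma}$ turns the right side into
$$\Big(1-\frac1\theta\Big)\kappa(z)^{2\theta}\int_1^\infty E\big[A_\psi^{\theta-1}F\big(\lambda A_\psi^{-1/d_\gamma}\mathcal Z\big)\big]\,\alpha\lambda^{-\alpha-1}d\lambda .$$
By \eqref{eq:sphere}, this equals $c_\gamma\kappa(z)^{2\theta}\int_1^\infty E[F(\lambda\bS)]\alpha\lambda^{-\alpha-1}d\lambda$ when $z\in K$, and $c_\gamma\kappa(z)^{2\theta}F(\mathbf o)$ when $z\notin K$. Applying Fatou's lemma in \eqref{eq:root} gives the required lower bound.
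\end{proof}

\end{document}
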